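\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,geometry}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\si}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\mathrm{e}_3}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\norm}[1]{\Vert{#1}\Vert}
\newcommand{\dec}[1]{{\langle{#1}\rangle}}

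\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Quantum charges and spacetime topology\\ beyond finite statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunetti and Ruzzi split a superselection sector on a globally hyperbolic spacetime into a charge and a
holonomy, the latter being a representation of the fundamental group. For irreducible sectors with finite
statistics they proved that the holonomy generates a finite type $I$ factor. We determine the range and the
fibres of this splitting with no assumption on statistics. A factorial charge and a factorial holonomy belong
to exactly one irreducible sector if both are of type $I$, to none if only one of them is, and to a continuum
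of sectors if neither is. The main tool is a theorem on von Neumann algebras: any two continuous factors with
separable preduals have a continuum of irreducible bimodules. We then construct on every 4--dimensional
globally hyperbolic spacetime, from three massless scalar fields, a Haag dual net with the split property and a
charge of type $II_1$. For this net every factor representation of the fundamental group is the holonomy of an
irreducible sector. It follows that finite statistics can be dropped from the theorem of Brunetti and Ruzzi,
for all nets on a given spacetime, exactly when its fundamental group is virtually Abelian.
\end{abstract}

\tableofcontents

\section{Introduction}

A charge carried around a non-contractible loop can come back rotated by a phase or, if it has internal degrees
of freedom, by a unitary operator. Which operators can arise in this way, and how much they tell about the
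charge, are questions that local quantum theory can pose without reference to a model.

The framework is due to Brunetti and Ruzzi \cite{BR}. They enlarged the superselection theory of Doplicher,
Haag and Roberts \cite{DHR}, in its version for curved spacetimes \cite{GLRV,Ruz}, to 1--cocycles $z$ carrying a
non-trivial representation $\si_z$ of the fundamental group. They showed that $z$ can be recovered by joining
$\si_z$ to a topologically trivial cocycle $\dec z$, its charge component, and that $\si_z$ is a factor
representation when $z$ is irreducible. If $z$ also has finite statistics, the factor is of type $I_n$, with
$n$ at most the statistical dimension \cite[Proposition 6.10]{BR}. Conversely, every finite dimensional
irreducible representation occurs \cite[Theorem 7.1]{BR}.

These sectors have since been described by presheaves of tensor categories \cite{Va}, related to
$K$--homology \cite{RV}, interpreted through flat potentials coupled to the Dirac field \cite{DRV}, and studied
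in the presence of spacetime symmetries and non-Abelian potentials \cite{CRV}. The structure theory of the
holonomy used there is the finite dimensional one. The selection criterion, however, does not imply finite
statistics, and we know of no description of the irreducible sectors outside that case.

The purpose of this paper is to give one. Our results are three. \emph{First}, for every net we count the
irreducible sectors whose charge component and holonomy lie in prescribed quasi-equivalence classes
(Theorem \ref{main}). The answer is one, zero or a continuum, and it depends only on whether the two factors
involved are of type $I$. In the type $I$ case the sector is a product of an irreducible charge and an
irreducible holonomy. In the continuous case it is not a product, and the two classes do not determine it.
\emph{Secondly}, the continuous case occurs. On every spacetime there is a net which satisfies the assumptions
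of \cite{BR}, has the split property, and realizes \emph{every} factor representation of the fundamental group
as the holonomy of an irreducible sector (Theorem \ref{existence}). So factoriality is the only general
restriction on the holonomy. \emph{Thirdly}, the finite type $I$ theorem holds for all irreducible sectors of
all nets on a spacetime if, and only if, its fundamental group is virtually Abelian (Corollary \ref{thoma}).

The counting problem turns out to be the problem of counting the irreducible bimodules between two factors.
When one of them is the hyperfinite $II_1$ factor, the existence of such a bimodule follows from Popa's theorem
on ergodic embeddings \cite{Po}. We treat two arbitrary continuous factors (Theorem \ref{bim}), using Popa's
theorem and a result of Haagerup and St{\o}rmer \cite{HS} as inputs. The proof combines a second moment estimate
for random projections, of the kind used for decoupling in quantum information theory \cite{HOW}, with Baire's
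theorem; see \cite{MV} for a related use of the latter.

The net is modelled on the fixed points of three massless fields under the discrete Mautner group
$\C\rtimes\Z$, a standard example of a group which is not of type $I$. Charges associated with shifts of a
massless field, and extensions by the corresponding Weyl operators, go back to \cite{SW,BMT}. Our passage to
fixed points follows the ideas of \cite{DHR69}. Sectors with infinite statistics in low dimensions were found
in \cite{Fr,LX}.

We refer to \cite{BR} for background on the cohomology of posets. The two technical proofs, that of
Theorem \ref{bim} and that of the existence of a suitable Hadamard state, are given in the appendices.

\section{Net cohomology and holonomy}
\label{A}

We fix the assumptions on the net, and put the splitting of cocycles in a form which keeps track of
intertwiners. Representations of groups are unitary and act on separable Hilbert spaces.

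\subsection{The observable net}

Let $M$ be a connected 4--dimensional globally hyperbolic spacetime, and let $K(M)$ be its poset of
\emph{diamonds} in the sense of \cite[Section 3.1]{BR}. These are relatively compact domains of dependence of
coordinate balls in spacelike Cauchy surfaces, and they form a base for the topology. We write $\perp$ for
causal disjointness, and $o^\perp=M\setminus J(cl(o))$. We use two facts from \cite[Section 3.1 and Lemma B.5]{BR}.
\begin{itemize}
\item[(G1)] The open set $o^\perp$ is non-empty and connected. So is $o^\perp\cap x^\perp$ for $x\in o^\perp$,
since it is the causal complement of the diamond $o$ in the subspacetime $x^\perp$.
\item[(G2)] If $cl(o)$ lies in an open set $\Omega$, there are diamonds $\tilde o,a$ with
$cl(\tilde o)\subset\Omega$, $cl(o)\cup cl(a)\subset\tilde o$ and $cl(o)\perp cl(a)$.
\end{itemize}

Let $\sR$ be an isotonous and causal net $o\mapsto\cR(o)$ of von Neumann algebras over $K(M)$, acting on a
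separable infinite dimensional Hilbert space $\cH_0$. We call $\sR$ \emph{admissible} if no $\cR(o)$ reduces to
the scalars and the following hold.\smallskip

\noindent\emph{Irreducibility}: only the scalars commute with all the $\cR(o)$.\smallskip

\noindent\emph{Outer regularity}: $\cR(o)=\cap\{\cR(\tilde o):cl(o)\subset\tilde o\}$.\smallskip

\noindent\emph{Borchers property}: if $cl(o)\subset\tilde o$, every non-zero projection of $\cR(o)$ is
equivalent to $1$ in $\cR(\tilde o)$.\smallskip

\noindent\emph{Punctured Haag duality}: $\cR(o)=\cap\{\cR(a)':a\perp o,\ cl(a)\perp x\}$ for every
$x\in o^\perp$.\smallskip

These are the assumptions of \cite{BR}, where non-triviality of the local algebras is tacitly used to form
direct sums. They imply Haag duality, $\cR(o)=\cap\{\cR(a)':a\perp o\}$. They also imply that each $\cR(o)$ is
properly infinite: apply the Borchers property to a non-trivial projection in a smaller diamond and to its
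complement. The net has the \emph{split property} if a type $I$ factor lies between $\cR(o)$ and
$\cR(\tilde o)$ whenever $cl(o)\subset\tilde o$. We do not assume this.

\subsection{Splitting and joining}

A 1--simplex $b$ consists of a diamond $|b|$ and two diamonds $\partial_0b,\partial_1b\subseteq|b|$. A
\emph{1--cocycle} $z$ assigns unitaries $z(b)\in\cR(|b|)$ in such a way that the ordered product $z(p)$ along a
path $p$ depends only on the homotopy class of $p$. An \emph{intertwiner} $t\in(z,z')$ is a family
$t_a\in\cR(a)$ with $t_{\partial_0b}\,z(b)=z'(b)\,t_{\partial_1b}$. We denote this category by $\rZ^1(\sR)$.
It is equivalent to the category of sharply localized net representations \cite[Theorem 4.3]{BR}, and the
classes of its irreducible objects are the \emph{sectors}. The cocycles which equal $1$ on all loops form the
full subcategory $\rZ^1_t(\sR)$. The trivial cocycle is irreducible, because $\sR$ is.

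Fix a diamond $o$ and, for each diamond $a$, a path $p_a$ from $o$ to $a$, with $p_o$ trivial. Let
$\Gamma\doteq\pi_1(K(M),o)$, a countable group isomorphic to $\pi_1(M)$. The \emph{holonomy} and the
\emph{charge component} of $z$ are
\[
\si_z([\ell])\doteq z(\ell)\ ,\qquad \dec z(b)\doteq z(p_{\partial_0b})\,z(p_{\partial_1b})^*\ ,
\]
and we put $\cR^z\doteq\si_z(\Gamma)''$. By \cite[Theorem 4.1 and Section 6.1]{BR}, $z(\ell)\in\cR(a)$ for every
loop $\ell$ over $a$, and $\dec z\in\rZ^1_t(\sR)$.

For $u,u'\in\rZ^1_t(\sR)$, the map $t\mapsto t_o$ identifies $(u,u')$ with the weakly closed space
\[
(u,u')_o\doteq\{T\in\fB(\cH_0):u'(p_a)\,T\,u(p_a)^*\in\cR(a)\text{ for all }a\}\ .
\]
In particular $(u,u)_o$ is a von Neumann algebra with separable predual. Consider the category of
\emph{pairs} $(u,\si)$, where $u\in\rZ^1_t(\sR)$ and $\si$ is a representation of $\Gamma$ with values in
$(u,u)_o$. Its arrows are the $T\in(u,u')_o$ with $T\si=\si'T$. The next lemma is a reformulation of
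\cite[Theorems 6.4 and 6.7]{BR}.

\begin{lemma}
\label{pairs}
The maps $z\mapsto(\dec z,\si_z)$ and $t\mapsto t_o$ define an isomorphism of $\rZ^1(\sR)$ with the category of pairs.
\end{lemma}
\begin{proof}
We have $\dec z(p_a)=z(p_a)$, and $z(p_a)z(\ell)z(p_a)^*$ is the value of $z$ on a loop over $a$. Hence
$\si_z$ takes values in $(\dec z,\dec z)_o$. Put $\ell_b\doteq\overline{p_{\partial_0b}}*b*p_{\partial_1b}$. Then
$z$ is recovered from $(u,\si)=(\dec z,\si_z)$ by
\begin{equation}
\label{join}
z(b)=u(p_{\partial_0b})\,\si([\ell_b])\,u(p_{\partial_1b})^*\ .
\end{equation}
For an arbitrary pair, the right hand side is $u(b)$ times a unitary of $\cR(\partial_1b)$, so it lies in
$\cR(|b|)$. Its product along a path $p$ from $a$ to $a'$ is
$u(p_{a'})\,\si([\overline{p_{a'}}*p*p_a])\,u(p_a)^*$. Thus (\ref{join}) defines a cocycle with components
$u$ and $\si$. Finally, an intertwiner satisfies $t_a=z'(p_a)\,t_o\,z(p_a)^*$. For a family of this form the
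intertwining relation on $b$ says that $t_o\,\si_z([\ell_b])=\si_{z'}([\ell_b])\,t_o$, and the $[\ell_b]$
generate $\Gamma$.
\end{proof}

The category $\rZ^1_t(\sR)$ has countable direct sums. To form $\oplus_iu_i$, choose isometries
$y_{a,i}\in\cR(a)$ with $\sum_iy_{a,i}y_{a,i}^*=1$, and take $b\mapsto\sum_iy_{\partial_0b,i}\,u_i(b)\,y_{\partial_1b,i}^*$.
It also has subobjects. If $e\in(u,u)$ is a non-zero projection and $cl(\hat a)\subset a$, then $e_a$ is
unitarily conjugate to $e_{\hat a}$ in $\cR(a)$. By the Borchers property $e_a=y_ay_a^*$ for an isometry
$y_a\in\cR(a)$, and $u_e(b)\doteq y_{\partial_0b}^*\,u(b)\,y_{\partial_1b}$ is the required subobject.

We write $u^\infty$ for the countably infinite multiple of $u$, so that
$(u^\infty,u^\infty)_o\cong(u,u)_o\vt\fB(\ell^2)$. We call $u$ \emph{factorial} if $(u,u)_o$ is a factor, and
the \emph{type} of $u$ is the type of this factor. A factor is \emph{continuous} if it is not of type $I$. Two
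objects $u,u'$ are \emph{quasi-equivalent} if $u^\infty\cong u'^{\,\infty}$. Since infinite projections in a
factor with separable predual are equivalent, the objects quasi-equivalent to a factorial $u$ are, up to
equivalence, the subobjects of $u^\infty$.

\section{The topological content of irreducible sectors}
\label{B}

By Lemma \ref{pairs}, a cocycle is irreducible when its holonomy has trivial relative commutant among the
self-intertwiners of its charge. We now decide when this can happen, and in how many ways. Throughout this
section $\sR$ is an admissible net.

\subsection{Sectors as bimodules}

An \emph{$N$--$P$ bimodule}, for von Neumann algebras $N$ and $P$, is a non-zero Hilbert space with commuting
unital normal representations of $N$ and of the opposite algebra $P^{op}$. It is \emph{irreducible} if only the
scalars commute with both. If the preduals are separable, an irreducible bimodule is separable, being cyclic.

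\begin{proposition}
\label{corr}
Let $\si$ be a factor representation of $\Gamma$ and let $u\in\rZ^1_t(\sR)$ be factorial. Put
$N\doteq\si(\Gamma)''$ and $P\doteq(u,u)_o$. The cocycles $z$ with $\si_z$ quasi-equivalent to $\si$ and
$\dec z$ quasi-equivalent to $u$ form a category equivalent to that of separable $N$--$P$ bimodules.
\end{proposition}
\begin{proof}
Let $P^\infty\doteq P\vt\fB(\ell^2)$. Up to equivalence, $\dec z$ is the subobject of $u^\infty$ defined by a
non-zero projection $e\in P^\infty$. By Lemma \ref{pairs}, $z$ is then specified by a representation of $\Gamma$
in $eP^\infty e$. As $N$ is a factor, this representation is quasi-equivalent to $\si$ exactly when it has the
form $\theta\circ\si$, for a unital normal $*$--morphism $\theta:N\to eP^\infty e$. The arrows from $(e,\theta)$
to $(e',\theta')$ are the $T\in e'P^\infty e$ with $T\theta=\theta'T$.

Now $P^\infty$ is the commutant of the right action of $P$ on $L^2(P)\otimes\ell^2$, and every separable normal
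right $P$--module is isomorphic to some $e(L^2(P)\otimes\ell^2)$. So sending $(e,\theta)$ to this module, with
$N$ acting by $\theta$, is fully faithful and essentially surjective.
\end{proof}

The problem is thereby reduced to the following statement, which we prove in Appendix \ref{X}.

\begin{theorem}
\label{bim}
Let $N$ and $P$ be factors with separable preduals. The number of equivalence classes of irreducible $N$--$P$
bimodules is $1$ if both are of type $I$, is $0$ if exactly one is of type $I$, and is $2^{\aleph_0}$ if both are
continuous.
\end{theorem}

\subsection{The range and the fibres of the splitting}

Let $\si$ be an irreducible representation of $\Gamma$ of dimension $n\le\infty$, and let $u\in\rZ^1_t(\sR)$ be
irreducible. The self-intertwiners of $u^{\oplus n}$ form a factor of type $I_n$, in which $\si$ may be taken to
have its values. We denote the cocycle of the pair $(u^{\oplus n},\si)$ by $\si\boxtimes u$, and call it a
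\emph{product}. It is irreducible. For finite $n$ and simple $u$ this is the construction of \cite[Section 7]{BR}.

\begin{theorem}
\label{main}
Let $\sR$ be an admissible net on $M$.
\begin{itemize}
\item[(i)] If $z\in\rZ^1(\sR)$ is irreducible, then $\si_z$ is a factor representation and $\dec z$ is factorial.
\item[(ii)] Let $\si$ be a factor representation of $\Gamma$ and let $u\in\rZ^1_t(\sR)$ be factorial. The number
of sectors with holonomy quasi-equivalent to $\si$ and charge component quasi-equivalent to $u$ is
\[
\begin{array}{cl}
1 & \text{if $\si$ and $u$ are both of type $I$,}\\[2pt]
0 & \text{if exactly one of them is of type $I$,}\\[2pt]
2^{\aleph_0} & \text{if neither is of type $I$.}
\end{array}
\]
\item[(iii)] For an irreducible $z$ the following are equivalent: $\cR^z$ is of type $I$; $\dec z$ is of type $I$;
$z$ is equivalent to a product; the sector of $z$ is determined by the quasi-equivalence classes of $\si_z$ and $\dec z$.
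\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ By Lemma \ref{pairs}, $(z,z)$ is isomorphic to $(\cR^z)'\cap(\dec z,\dec z)_o$. This algebra contains the
centres of $\cR^z$ and of $(\dec z,\dec z)_o$.

$(ii)$ Combine Proposition \ref{corr} with Theorem \ref{bim}.

$(iii)$ The first, second and fourth conditions are equivalent by $(i)$ and $(ii)$, and a product satisfies the
first. If the first two hold, then $\si_z$ and $\dec z$ are quasi-equivalent to irreducible $\si$ and $u$. The
uniqueness in $(ii)$ gives $z\cong\si\boxtimes u$.
\end{proof}

Since the trivial cocycle is of type $I$, we obtain an alternative for each net.

\begin{corollary}
\label{alt}
If every factorial object of $\rZ^1_t(\sR)$ is of type $I$, then every sector is a product, and the holonomies of
sectors are, up to quasi-equivalence, exactly the type $I$ factor representations of $\Gamma$. Otherwise every
factor representation of $\Gamma$ is quasi-equivalent to the holonomy of a sector.
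\end{corollary}

\begin{remark}
\label{mult}
Two observations complete the picture. First, $\cR^z\subseteq\cR(o)$ commutes with the properly infinite algebra
$\cR(a)$ for $a\perp o$. So $\si_z$ has infinite multiplicity, and it is quasi-equivalent to $\si$ exactly when it
is unitarily equivalent to $1_{\cH_0}\otimes\si$. Secondly, if $z$ is irreducible with finite statistics, then
$\dec z$ is a finite sum of irreducibles whose statistical dimensions add up to $d(z)$
\cite[Proposition 6.9]{BR}. Hence $z\cong\si\boxtimes u$ and $d(z)=\tau(z)\,d(u)$, where $\tau(z)=\dim\si$ is the
topological dimension. This recovers the bound $\tau(z)\le d(z)$ of \cite{BR}.
\end{remark}

\section{A split net with a continuous charge}
\label{C}

Our next aim is to show that the second case of Corollary \ref{alt} occurs on every spacetime, even under the
split property. The idea is to take three massless fields and to declare observable what is invariant under two
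kinds of transformations: the shifts of the first two fields, and a shift of the third field by $2\pi$ combined
with an irrational rotation of the first two. We represent these observables so that Haag duality holds, and
then exhibit a charge of type $II_1$.

\subsection{The free field}

Let $\cS$ be the space of real smooth solutions of $\Box v=0$ with compactly supported Cauchy data. Put
\[
\vs(v,w)\doteq\int_\Sigma(v\,\partial_nw-w\,\partial_nv)\ ,\qquad q(v)\doteq\int_\Sigma\partial_nv\ ,
\]
where $\Sigma$ is any spacelike Cauchy surface. We call $v$ \emph{neutral} if $q(v)=0$. For an open set
$\Omega$, let $\cS(\Omega)$ be the image of $C_c^\infty(\Omega,\R)$ under the causal propagator. If $a$ is a
diamond, $\cS(a)$ contains all solutions with data supported in its base. We fix $f_a\in\cS(a)$ with $q(f_a)=1$.

A pure quasi-free state amounts to a dense real-linear embedding of $\cS$ in a complex Hilbert space $\fh$, with
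$\vs=\mathrm{Im}\langle\cdot,\cdot\rangle$. The next lemma is proved in Appendix \ref{Y}.

\begin{lemma}
\label{state}
There is a pure quasi-free Hadamard state, with $\fh$ separable, such that:
\begin{itemize}
\item[(i)] $q=\vs(h,\cdot)$ for some $h\in\fh$;
\item[(ii)] for $x\in o^\perp$, the symplectic complement of $\cS(o^\perp\cap x^\perp)$ in $\fh$ is the closure of $\cS(o)$;
\item[(iii)] the net generated by the Weyl operators on the Fock space over $\fh$ has the split property.
\end{itemize}
\end{lemma}

Let $\kappa$ be the orthogonal projection onto $\fk\doteq(\C h)^\perp$, and put $h'\doteq ih/\norm{h}^2$. Every
$v\in\fh$ decomposes as $v=s(v)h+q(v)h'+\kappa v$, with $s(v)$ real. For three fields we use
$\fh^3=\fh\otimes\R^3$. The maps $s$ and $q$ then take values in $\R^3$, and
\[
\vs(v,v')=s(v)\cdot q(v')-q(v)\cdot s(v')+\vs(\kappa v,\kappa v')\ .
\]
Let $\cK$ be the Fock space over $\fk^3$, with Weyl operators obeying
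$W_\cK(k)W_\cK(k')=e^{-i\vs(k,k')/2}\,W_\cK(k+k')$. For $v\in\fh^3$ and $p\in\R^3$, define a unitary on $\cK$ by
\[
w(v,p)\doteq e^{-i\,s(v)\cdot(p+q(v)/2)}\,W_\cK(\kappa v)\ .
\]
A direct computation gives
\begin{equation}
\label{weyl}
w(v,p+q(v'))\,w(v',p)=e^{-i\vs(v,v')/2}\,w(v+v',p)\ .
\end{equation}
The rotations $r_t$ about the third axis $\R\ee$ act on $\R^3$, on $\fh^3$ and on $\fk^3$. Let $e^{itL}$ be their
second quantization on $\cK$, and let $\cK_j$, $j\in\Z$, be the eigenspaces of $L$. Then
$e^{itL}w(v,p)e^{-itL}=w(r_tv,r_tp)$.

\subsection{The observables}

Fix an irrational number $\alpha$. Put $\Lambda\doteq(\Z+\alpha\Z)\ee$, and define $n:\Lambda\to\Z$ by
$n((m+j\alpha)\ee)\doteq j$. Let
\[
\fh_\Lambda\doteq\{v\in\fh^3:q(v)\in\Lambda\}\ ,\qquad \cS_\Lambda(a)\doteq\cS(a)^3\cap\fh_\Lambda\ ,\qquad n(v)\doteq n(q(v))\ .
\]
We use three measures $\nu$ on $\R^3$: the counting measure $\nu_0$ on $\Lambda$, the Lebesgue measure $\nu_F$,
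and the surface measure $\nu_C$ on the cylinder $S^1\times\R$ around the third axis. For $v\in\fh_\Lambda$,
define operators on $\cH_\nu\doteq L^2(\nu;\cK)$ by
\begin{equation}
\label{defA}
(W_\nu(v)\Psi)(p+q(v))\doteq w(v,p)\Psi(p)\ ,\qquad
A_\nu(v)\doteq\int_0^{2\pi}e^{-itn(v)}\,W_\nu(r_tv)\,\frac{dt}{2\pi}\ .
\end{equation}
By (\ref{weyl}), the $W_\nu(v)$ satisfy the Weyl relations. For $\nu_F$ the first formula makes sense for all
$v\in\fh^3$, and it gives the tensor product of a Schr\"odinger representation with $W_\cK$. This is the Fock
representation of the three fields. We denote its local algebras by $\cF(a)$. They have the split property, and
$A_{\nu_F}(v)\in\cF(a)$ for $v\in\cS_\Lambda(a)$.

By a \emph{covariant pair} $(W,U)$ we mean a representation $W$ of the Weyl relations over $\fh_\Lambda$, strongly
continuous on each set where $q$ is constant, together with a strongly continuous representation $U$ of the
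circle such that
\[
U_t\,W(v)\,U_t^*=e^{-itn(v)}\,W(r_tv)\ .
\]
Let $\cH^U$ be the space of $U$--invariant vectors, and let $A(v)$ be the restriction to $\cH^U$ of the mean of
$U_tW(v)U_t^*$ over the circle. The algebra $\cE(a)\doteq\{W(v):v\in\cS_\Lambda(a)\}''$ is normalized by $U$.
Taking the mean is a normal map, so the restriction to $\cH^U$ of its fixed-point algebra is generated by the
$A(v)$ with $v\in\cS_\Lambda(a)$.

The \emph{reference pair} is $W_{\nu_0}$, together with $(U_t\Psi)(\la)\doteq e^{it(L-n(\la))}\Psi(\la)$. Its
invariant subspace is
\[
\cH_0\doteq\bigoplus_{\la\in\Lambda}\delta_\la\otimes\cK_{n(\la)}\ .
\]
We write $A_0(v)$ for the restriction of $A_{\nu_0}(v)$ to $\cH_0$, and define
\begin{equation}
\label{net}
\cR(a)\doteq\{A_0(v):v\in\cS_\Lambda(a)\}''\ .
\end{equation}
This net is isotonous and causal. Its algebras are properly infinite. Indeed, choose neutral $v,v'\in\cS(a)$ with
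$\vs(v,v')=1$. The operators $A_0((\xi v+\eta v')\otimes\ee)$, $\xi,\eta\in\R$, form a continuous representation
of the Weyl relations for one degree of freedom, so they generate a unital type $I_\infty$ subfactor of $\cR(a)$.

The following lemma allows us to compute commutants by means of Weyl operators.

\begin{lemma}
\label{lift}
Let $(W,U)$ be a covariant pair and let $\Omega\subseteq M$ be non-empty, open and connected. Restriction to
$\cH^U$ is an isomorphism from the commutant of
\[
\{U_t\}\cup\{W(v):v\in\fh_\Lambda\cap\overline{\cS(\Omega)^3}\}
\]
onto the commutant of $\{A(v):v\in\cS_\Lambda(a),\ cl(a)\subset\Omega\}$.
\end{lemma}
\begin{proof}
Restriction clearly maps the first commutant into the second. Let $X$ belong to the second, and let
$cl(a)\subset\Omega$. The unitary $\psi_a\doteq W(-\alpha f_a\otimes\ee)\in\cE(a)$ satisfies
$U_t\psi_aU_t^*=e^{it}\psi_a$. Hence the Hilbert space is $\oplus_k\psi_a^k\cH^U$, and $X$ has a unique extension
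$X_a$ commuting with $\psi_a$. This extension commutes with $U$.

Suppose $Y\in\cE(a)$ satisfies $U_tYU_t^*=e^{ilt}Y$. Then $\psi_a^{-k-l}Y\psi_a^k$ is a fixed point in $\cE(a)$,
and so commutes with $X$ on $\cH^U$. For $\xi\in\cH^U$ we obtain
\[
X_aY\psi_a^k\xi=\psi_a^{k+l}X\,(\psi_a^{-k-l}Y\psi_a^k)\,\xi=Y\psi_a^kX\xi=YX_a\psi_a^k\xi\ .
\]
Such $Y$ span a weakly dense subspace, so $X_a\in\cE(a)'$. By uniqueness $X_a=X_{\hat a}$ for
$\hat a\subseteq a$. As $\Omega$ is connected, any two of the diamonds considered are joined by a chain in which
consecutive ones are nested. Thus $X_a$ does not depend on $a$.

It remains to pass from diamonds to $\Omega$. By a partition of unity, any $v\in\fh_\Lambda\cap\cS(\Omega)^3$ is
a finite sum of elements $v_i\in\cS(a_i)^3$, with $cl(a_i)\subset\Omega$. Each $v_i-f_{a_i}\otimes q(v_i)$ is
neutral. Telescoping along a chain, each $f_{a_i}-f_a$ is a sum of neutral elements localized in such diamonds.
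So $v$ is $f_a\otimes q(v)$ plus a sum of neutral localized elements, and $X_a$ commutes with $W(v)$. An element
of $\fh_\Lambda\cap\overline{\cS(\Omega)^3}$ can be approximated by elements of $\cS(\Omega)^3$ with the same
value of $q$, after a correction by multiples of $f_a$. Strong continuity completes the proof.
\end{proof}

\subsection{Duality and the split property}

We begin with a form of duality from which the others follow.

\begin{lemma}
\label{dual}
Let $x\in o^\perp$ and $\Omega\doteq o^\perp\cap x^\perp$. If $X\in\fB(\cH_0)$ commutes with $\cR(a)$ whenever
$cl(a)\subset\Omega$, then $X\in\cR(o)$.
\end{lemma}
\begin{proof}
We work in the reference pair, on $\ell^2(\Lambda;\cK)$. By (G1) and Lemma \ref{lift}, $X$ extends to an operator
commuting with $U$ and with the $W(v)$, $v\in\fh_\Lambda\cap\cS(\Omega)^3$. It is therefore enough to prove that
any operator $Y$ commuting with these $W(v)$ lies in $\cE(o)$.

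The compact dual of the discrete group $\Lambda$ acts on $\ell^2(\Lambda;\cK)$ by multiplication operators, and
this action multiplies each $W(v)$ by a phase. Taking Fourier components, we may assume that $Y$ shifts the
variable $p$ by a fixed $\la\in\Lambda$. Multiplying by $W(f_o\otimes\la)^*\in\cE(o)$, we may assume $\la=0$.
Then $Y=\oplus_pY_p$, and $Y_0$ commutes with $W_\cK(\kappa v)$ for all neutral $v\in\cS(\Omega)^3$.

Let $k\in\fk$ be symplectically orthogonal to $\kappa v$ for all neutral $v\in\cS(\Omega)$. Since
$\vs(k,v)=\vs(k,\kappa v)$, the functional $\vs(k,\cdot)$ is a multiple $c\,q$ of $q$ on $\cS(\Omega)$. By
Lemma \ref{state}, $k-ch$ lies in the closure of $\cS(o)$. It is neutral, so it is a limit of neutral elements
$v_i\in\cS(o)$, and $k=\lim\kappa v_i$.

By Araki's duality theorem \cite{Ar}, the commutant of the Weyl operators over a real subspace is generated by
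those over its symplectic complement. Hence $Y_0$ belongs to the von Neumann algebra generated by the
$W_\cK(\kappa v)$ with $v\in\cS(o)^3$ neutral. This algebra is the image of
$\{W(v):v\in\cS(o)^3\text{ neutral}\}''$ under restriction to the fibre $p=0$. So there is $Y'\in\cE(o)$ which
agrees with $Y$ on that fibre. The difference $Y-Y'$ commutes with $W(f_a\otimes\la)$ for $a\subset\Omega$ and
$\la\in\Lambda$. These operators carry the fibre $p=0$ onto all the others, whence $Y=Y'$.
\end{proof}

Together with causality, this gives punctured Haag duality and Haag duality. We next show that the
representations on $\cH_{\nu_F}$ and $\cH_{\nu_C}$ agree with the reference one in the causal complement of any diamond.

\begin{lemma}
\label{local}
Let $\nu$ be $\nu_F$ or $\nu_C$. For every diamond $\hat a$ there is a unitary $V_{\hat a}:\cH_\nu\to\cH_0$ such that
\[
V_{\hat a}\,A_\nu(v)\,V_{\hat a}^*=A_0(v)\ ,\qquad v\in\cS_\Lambda(a)\ ,\ a\perp\hat a\ .
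\]
\end{lemma}
\begin{proof}
Put $f\doteq f_{\hat a}$ and $D(p)\doteq w(f\otimes p,0)$. Let $v$ be as in the statement, and put
$v^0\doteq v-f\otimes q(v)$. Both $v$ and the neutral element $v^0$ are symplectically orthogonal to
$f\otimes\R^3$. By (\ref{weyl}),
\[
w(v,p)\,D(p)=w(v+f\otimes p,0)=D(p+q(v))\,W_\cK(\kappa v^0)\ .
\]
Write $T_p$ for translation by $p$. For each of the three measures, conjugation by multiplication with $D(p)^*$
therefore turns $A_\nu(v)$ into
\[
T_{q(v)}\otimes B(v)\ ,\qquad B(v)\doteq\int_0^{2\pi}e^{-itn(v)}\,W_\cK(r_t\kappa v^0)\,\frac{dt}{2\pi}\ .
\]
The operator $B(v)$ maps $\cK_j$ into $\cK_{j+n(v)}$. Define $m(v)\in\Z$ by $q(v)=(m(v)+n(v)\alpha)\ee$, and let
$S$ be the shift on $\ell^2(\Z)$.

For $\nu_0$, the operators $D(\la)$ commute with $L$, so multiplication with them preserves $\cH_0$. Identify
$\cH_0$ with $\ell^2(\Z)\otimes\cK$ by $\delta_{(m+j\alpha)\ee}\otimes\xi\mapsto\delta_m\otimes\xi$, for
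$\xi\in\cK_j$. Then $A_0(v)$ becomes $S^{m(v)}\otimes B(v)$.

For $\nu_F$ and $\nu_C$, conjugate further by $\oplus_jT_{-j\alpha\ee}\otimes1_{\cK_j}$. Then $A_\nu(v)$ becomes
$T_{m(v)\ee}\otimes B(v)$. On $L^2(\nu)$ the translation $T_{\ee}$ is a countably infinite multiple of $S$.
Hence one unitary $\cH_\nu\to\ell^2\otimes\cH_0$ takes all these $A_\nu(v)$ to $1\otimes A_0(v)$.

Finally, choose isometries $y_i\in\cR(\hat a)$ with $\sum_iy_iy_i^*=1$. The unitary
$\delta_i\otimes\xi\mapsto y_i\xi$ takes $1\otimes Y$ to $Y$ for every $Y\in\cR(\hat a)'$. Composing with it
gives $V_{\hat a}$.
\end{proof}

\begin{proposition}
\label{adm}
The net (\ref{net}) is admissible and has the split property.
\end{proposition}
\begin{proof}
Let $cl(o)\subset\tilde o$. By (G2) there is $\hat a\subset\tilde o$ with $\hat a\perp o$. Take a type $I$ factor
$\cN$ between $\cF(o)$ and $\cF(\tilde o)$, and let $V_{\hat a}$ be given by Lemma \ref{local} for $\nu_F$. Then
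$V_{\hat a}\cN V_{\hat a}^*$ contains $\cR(o)$, and it commutes with $\cR(a)$ for all $a\perp\tilde o$. By Haag
duality it lies in $\cR(\tilde o)$. This is the split property.

An operator commuting with the whole net lies in $\cR(o)$, by Haag duality. It is then central in a type $I$
factor between $\cR(o)$ and some $\cR(\tilde o)$, so it is a scalar. This is irreducibility.

If $cl(a)\subset o^\perp$, then (G2) gives a diamond $\tilde o$ with $cl(o)\subset\tilde o\subset a^\perp$. So
$\cap\{\cR(\tilde o):cl(o)\subset\tilde o\}$ commutes with every such $\cR(a)$, and outer regularity follows from
Lemma \ref{dual}.

Lastly, let $cl(o)\subset\tilde o$ and let $E\in\cR(o)$ be a non-zero projection. By (G2) there are $o_1$ and
$\hat a\perp o$ with $o\cup\hat a\subset o_1$ and $cl(o_1)\subset\tilde o$. Take a type $I$ factor $\cN$ between
$\cR(o_1)$ and $\cR(\tilde o)$. For isometries $y_i\in\cR(\hat a)$ as above, the $Ey_iy_i^*$ are infinitely many
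orthogonal subprojections of $E$, each equivalent to $E$ in $\cN$. Thus $E$ is infinite in $\cN$, and hence
equivalent to $1$. This is the Borchers property.
\end{proof}

\subsection{The charge}

Let $V_a$ be the unitaries of Lemma \ref{local} for the cylinder measure $\nu_C$, and define
\[
u(b)\doteq V_{\partial_0b}\,V_{\partial_1b}^*\ .
\]
This operator commutes with $\cR(a)$ for $a\perp|b|$, so it lies in $\cR(|b|)$. Hence $u\in\rZ^1_t(\sR)$.

\begin{proposition}
\label{charge}
The algebra $(u,u)_o$ is a factor of type $II_1$.
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the commutant of all $A_{\nu_C}(v)$ with $v\in\cS_\Lambda(a)$, $a\in K(M)$. If
$X\in\mathcal C$, then $t_a\doteq V_aXV_a^*$ lies in $\cR(a)$ by Haag duality, and $t\in(u,u)$. Conversely, if
$t\in(u,u)$, then $V_a^*t_aV_a$ does not depend on $a$. It commutes with $A_{\nu_C}(v)$ for
$v\in\cS_\Lambda(\hat a)$, as one sees by taking $a\perp\hat a$. Hence $(u,u)_o\cong\mathcal C$.

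To compute $\mathcal C$, let $G_t$ be the rotations of $\cH_{\nu_C}$, given by
$(G_t\Psi)(r_tp)\doteq e^{itL}\Psi(p)$. Let $\mathsf j$ be the position operator on $\ell^2(\Z)$. Then
\[
W(v)\doteq W_{\nu_C}(v)\otimes S^{n(v)}\ ,\qquad U_t\doteq G_t\otimes e^{-it\mathsf j}
\]
is a covariant pair on $\cH_{\nu_C}\otimes\ell^2(\Z)$. Its invariant vectors are the sums
$\sum_j\Psi_j\otimes\delta_j$ with $G_t\Psi_j=e^{itj}\Psi_j$. The map sending such a vector to $\sum_j\Psi_j$ is a
unitary onto $\cH_{\nu_C}$, and it takes $A(v)$ to $A_{\nu_C}(v)$. By Lemma \ref{lift} with $\Omega=M$,
$\mathcal C$ is isomorphic to the joint commutant of $U$ and $W(\fh_\Lambda)$.

The vectors in $h\otimes\R^3$ give the multiplication operators $e^{-is\cdot p}$. Those in $\fk^3$ generate
$\fB(\cK)$, and those in $h'\otimes\Lambda$ give $T_\la\otimes S^{n(\la)}$. Therefore, reordering the tensor factors,
\[
W(\fh_\Lambda)''=L^\infty(S^1)\vt\cB\vt\fB(\cK)\ ,
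\]
where $\cB$ is generated on $L^2(\R)\otimes\ell^2(\Z)$ by $L^\infty(\R)\otimes1$, $T_1\otimes1$ and
$T_\alpha\otimes S$. An element of the commutant is a bounded measurable function $Y:S^1\to\cB'$. It commutes
with $U$ exactly when $e^{i\theta\mathsf j}Y(\theta)e^{-i\theta\mathsf j}$ is constant almost everywhere. Since
$e^{i\theta\mathsf j}$ normalizes $\cB$, it follows that $\mathcal C\cong\cB'$.

Write $L^2(\R)=\ell^2(\Z)\otimes L^2([0,1))$. Then $L^\infty(\R)$ and $T_1$ generate
$\fB(\ell^2(\Z))\vt L^\infty([0,1))$. Up to a unitary of this algebra, $T_\alpha$ is the rotation by $\alpha$
modulo $1$ in the second factor. Thus
\[
\cB=\fB(\ell^2(\Z))\vt\big(L^\infty(\R/\Z)\rtimes_\alpha\Z\big)\ ,
\]
with the crossed product in its standard representation. The irrational rotation is free, ergodic and preserves
a probability measure. So the crossed product and its commutant are $II_1$ factors.
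\end{proof}

\section{Existence and physical interpretation}
\label{D}

We can now combine the two parts of the paper. Propositions \ref{adm} and \ref{charge} provide a split net with a
continuous factorial charge. Theorem \ref{main} and Remark \ref{mult}, applied to this charge and to the trivial
one, give the following result.

\begin{theorem}
\label{existence}
On every connected 4--dimensional globally hyperbolic spacetime $M$ there is an admissible net $\sR$, with the
split property, for which the following holds. For every factor representation $\si$ of $\pi_1(M)$ there is an
irreducible $z\in\rZ^1(\sR)$ with $\si_z\cong1_{\cH_0}\otimes\si$. If $\si$ is not of type $I$, there are
$2^{\aleph_0}$ such sectors with quasi-equivalent charge components, and none of them is a product.
\end{theorem}

This shows exactly when the hypothesis of finite statistics is needed in \cite[Proposition 6.10(ii)]{BR}.

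\begin{corollary}
\label{thoma}
The following conditions on $M$ are equivalent:
\begin{itemize}
\item[(i)] $\pi_1(M)$ has an Abelian subgroup of finite index;
\item[(ii)] for every admissible net on $M$ and every irreducible $z$, the factor $\cR^z$ is finite dimensional;
\item[(iii)] for every admissible net on $M$, every sector is a product.
\end{itemize}
The equivalence persists if only nets with the split property are considered.
\end{corollary}
\begin{proof}
Under $(i)$, every factor representation of $\pi_1(M)$ is a multiple of a finite dimensional irreducible one. So
$(i)$ implies $(ii)$, and $(ii)$ implies $(iii)$ by Theorem \ref{main}. If $(i)$ fails, then $\pi_1(M)$ is not a
type $I$ group, by Thoma's theorem \cite{Th}. It then has a continuous factor representation, and
Theorem \ref{existence} shows that $(iii)$ fails for a split net.
\end{proof}

For an illustration, remove from a time slice of Minkowski spacetime a locally finite family of parallel lines,
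thought of as ideal solenoids. Let $M$ be the domain of dependence of what remains. Its fundamental group is
free, with one generator for each solenoid. With one solenoid, the holonomy of every sector of every admissible
net is a phase. With two, continuous holonomies occur. With infinitely many, \emph{every} factor with separable
predual is the algebra $\cR^z$ of a sector of the net (\ref{net}), since it is generated by countably many unitaries.

\begin{remark}
Positivity of the energy does not rule out continuous charges either. Let $M=\R\times\Sigma$ be ultrastatic, with
$\Sigma$ compact of volume $\mathrm v$. In Lemma \ref{state} one may take the ground state on the non-zero modes,
together with a pure quasi-free state on the zero mode for which $h=1$ and $h'=t/\mathrm v$. By (\ref{defA}), time
translations are then implemented, both on $\cH_0$ and on $\cH_{\nu_C}$, by the positive operator
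$|p|^2/2\mathrm v+H_\cK$. Here $H_\cK$ is the Fock Hamiltonian of the non-zero modes. So the net has a ground
state in $\cH_0$, and the representation defining $u$ has positive energy.
\end{remark}

\section{Comments and outlook}

For sectors of type $I$, charge and holonomy are independent labels. In general they are not. A continuous
holonomy can be carried irreducibly only by a continuous charge, and the sector then contains a third piece of
information, a bimodule describing how the two are coupled. The topological dimension of \cite{BR} is replaced by
the isomorphism class of the factor $\cR^z$.

Two matters are left open. We have counted the sectors in the continuous case and identified them with
irreducible bimodules, but the ones obtained from Baire's theorem are not explicit. Moreover, the reference
representation of Section \ref{C} is not claimed to be invariant under the isometries of $M$ in general. It would
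be interesting to know which dynamical conditions force all charges to be of type $I$. By Corollary \ref{alt},
these are the conditions which force all sectors to be products when $\pi_1(M)$ is not virtually Abelian.

\appendix

\section{Proof of Theorem \ref{bim}}
\label{X}

Put $Q\doteq P^{op}$. If $N=\fB(H)$, a bimodule has the form $H\otimes K$, with $Q$ acting normally on $K$. It is
irreducible exactly when the action on $K$ is. A factor has an irreducible normal representation only if it is of
type $I$, and then the representation is unique up to equivalence. By symmetry, this settles the first two cases.

Assume from now on that $N\subset\fB(H)$ and $Q\subset\fB(K)$ are continuous factors on separable Hilbert spaces.
Then so are $N'$ and $Q'$. Put $\cM\doteq N'\vt Q'=(N\vt Q)'$. We use two results about an arbitrary continuous
factor with separable predual.
\begin{itemize}
\item[(P)] It contains a hyperfinite $II_1$ subfactor with trivial relative commutant \cite[Corollary 1.3]{Po}.
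\item[(HS)] It has a faithful normal state whose centralizer is of type $II_1$ \cite[Theorem 11.1]{HS}. This
centralizer contains a unital copy of $\mathbb M_{2^k}$ for every $k$.
\end{itemize}

Choose separable, unital, weakly dense $\mathrm C^*$--subalgebras $N_0\subset N$ and $Q_0\subset Q$. Let $\fA$ be
the $\mathrm C^*$--algebra they generate on $H\otimes K$. Consider the states $\omega$ of $\fA$ whose restrictions
to $N_0$ and $Q_0$ extend to normal states $\omega_N$ and $\omega_Q$ of $N$ and $Q$. Give this set the topology of
weak$^*$ convergence of $\omega$, together with \emph{norm} convergence of $\omega_N$ and $\omega_Q$. It is a
Polish space, being closed in the product of the state space of $\fA$ with $N_*\times Q_*$. Let $X$ be the
closure in it of the vector states $\omega_\zeta$, with $\zeta$ a unit vector of the algebraic tensor product
$H\odot K$.

The GNS representation of any $\omega\in X$ defines a bimodule. Indeed, the largest subspace on which the
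representation of $N_0$ extends normally to $N$ is invariant under $N_0$ and under its commutant, and it contains
the cyclic vector. So it is the whole space, and the same holds for $Q_0$. The bimodule is irreducible exactly
when $\omega$ is pure.

For $x\in\fA$, define
\[
\delta_x(\omega)\doteq\sup\{|\theta(x)-\theta(1)\,\omega(x)|:\theta\in\fA^*,\ 0\le\theta\le\omega\}\ .
\]
By weak$^*$ compactness, $\delta_x$ is upper semicontinuous on $X$. Also
$|\delta_x-\delta_{x'}|\le2\norm{x-x'}$. Hence $\omega$ is pure if, and only if, $\delta_x(\omega)=0$ for all
$x$ in a countable dense subset of $\fA$. We shall make $\delta_x$ small by cutting $\zeta$ with a random
projection of the commutant $\cM$.

\begin{lemma}
\label{random}
Let $B\subset N'$ and $\tilde B\subset Q'$ be unital copies of $\mathbb M_D$, and let $0<t<1$ with $tD^2$ an
integer. Let $E$ be uniformly distributed among the projections of normalized trace $t$ in $B\otimes\tilde B$, and
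write $\E$ for expectation. For $y\in\fB(H\otimes K)$, let $m(y)$ be the mean of $vyv^*$ over the unitary group of
$B\otimes\tilde B$. Put $Z\doteq t^{-1}E-1$. Then:
\begin{itemize}
\item[(i)] $\E(E)=t1$ and $\E(EyE)=\beta y+(t-\beta)\,m(y)$, where $0\le\beta\le t^2$;
\item[(ii)] $\E\norm{FZ\zeta}^2\le(tD)^{-1}$ for every unit vector $\zeta$, whenever $F$ is $F_0$, $F_0\otimes1$
or $1\otimes F_0$, with $F_0$ a rank one projection on the relevant space;
\item[(iii)] $\E\norm{\mu(E\,\cdot\,E)}\le t\norm\mu$ for every $\mu\in\cM_*$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The first identity follows from invariance. The map $y\mapsto\E(EyE)$ on $\mathbb M_{D^2}$ commutes with
unitary conjugations. By Schur's lemma it is $y\mapsto\beta y+\beta'm(y)$ for some scalars $\beta,\beta'$. Taking
$y=1$ gives $\beta+\beta'=t$. Taking the trace of this linear map gives $\beta D^4+\beta'=t^2D^4$. Hence
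$\beta=t(tD^4-1)/(D^4-1)\in[0,t^2]$. The formula extends to $\fB(H\otimes K)$, which is the tensor product of
$\mathbb M_{D^2}$ with its commutant.

$(ii)$ By $(i)$, $\E(ZFZ)=t^{-2}\,\E(EFE)-F\le t^{-1}m(F)$. The mean of a rank one projection over the unitary
group of a unital copy of $\mathbb M_d$ is $d^{-1}$ times the identity tensored with a density matrix. So
$m(F)\le D^{-1}$ in all three cases.

$(iii)$ In a standard representation of $\cM$, write $\mu=\langle\xi,\cdot\,\eta\rangle$ with
$\norm\xi\,\norm\eta=\norm\mu$. Then $\norm{\mu(E\,\cdot\,E)}\le\norm{E\xi}\,\norm{E\eta}$. Now use the Schwarz
inequality and $\E(E)=t1$.
\end{proof}

\begin{lemma}
\label{dense}
For every $x\in\fA$ and $\eps>0$, the set $\{\omega:\delta_x(\omega)\le32\eps\}$ is dense in $X$.
\end{lemma}
\begin{proof}
Fix a unit vector $\zeta\in H\odot K$ and a neighbourhood $\mathcal U$ of $\omega_\zeta$ in $X$. Put
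$x_0\doteq x-\omega_\zeta(x)1$, and define $\rho\in\cM_*$ by $\rho(c)\doteq\langle\zeta,x_0c\,\zeta\rangle$. Note
that $\rho(1)=0$.\smallskip

\emph{First step: approximation of $\rho$.} By (P), there are increasing sequences of unital subalgebras
$B_k\subset N'$ and $\tilde B_k\subset Q'$, each isomorphic to $\mathbb M_{2^k}$, whose unions have trivial
relative commutants. By the commutation theorem for tensor products, the algebras
$\cM_k\doteq(B_k\otimes\tilde B_k)'\cap\cM$ decrease to $\C1$. Weak compactness of the unit ball and $\rho(1)=0$
give $\norm{\rho\restriction\cM_k}\to0$. Fix $k$ for which this norm is less than $\eps$. Let $m_k:\cM\to\cM_k$
be the mean over the unitary group of $B_k\otimes\tilde B_k$, so that $\norm{\rho\circ m_k}<\eps$.

Write $N'=B_k\otimes(B_k'\cap N')$. Let $\varphi$ be the product of the normalized trace of $B_k$ with a state of
$B_k'\cap N'$ given by (HS). Define $\tilde\varphi$ on $Q'$ in the same way, and put
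$\Phi\doteq\varphi\otimes\tilde\varphi$. For every $D=2^l$ with $l\ge k$, the centralizers of $\varphi$ and
$\tilde\varphi$ contain unital copies $B\supseteq B_k$ and $\tilde B\supseteq\tilde B_k$ of $\mathbb M_D$.

As $\Phi$ is faithful, the functionals $\Phi(y\,\cdot)$, $y\in\cM$, are norm dense in $\cM_*$. Choose $y_1$ with
$\norm{\rho-\Phi(y_1\,\cdot)}<\eps$. Since $B_k\otimes\tilde B_k$ lies in the centralizer of $\Phi$, we have
$\Phi(m_k(y_1)\,\cdot)=\Phi(y_1\,\cdot)\circ m_k$, and this has norm less than $2\eps$. So $y\doteq y_1-m_k(y_1)$ satisfies
\begin{equation}
\label{approx}
m_k(y)=0\ ,\qquad\norm{\rho-\Phi(y\,\cdot)}<3\eps\ .
\end{equation}
Fix $t=2^{-j}<1$ with $t^{1/2}\norm y<\eps$. Neither $y$ nor $t$ depends on $D$. For large $D=2^l$, let $E$ be the
random projection of Lemma \ref{random}, for $B$ and $\tilde B$ as above. Whenever $E\zeta\ne0$, put
$\zeta'\doteq E\zeta/\norm{E\zeta}\in H\odot K$.\smallskip

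\emph{Second step: the cut makes $\rho$ small.} The projection $E$ lies in the centralizer of $\Phi$, and
$\Phi(E)=t$. For $c\in\cM$, the Schwarz inequality gives
\[
|\Phi(yEcE)|=|\Phi((EyE)(cE))|\le\Phi(EyEy^*)^{1/2}\,t^{1/2}\norm c\ .
\]
Since $m(y)=m(m_k(y))=0$, Lemma \ref{random}$(i)$ gives $\E\,\Phi(EyEy^*)=\beta\,\Phi(yy^*)\le t^2\norm y^2$.
Combining this with (\ref{approx}) and Lemma \ref{random}$(iii)$, we find
\[
t^{-1}\,\E\norm{\rho(E\,\cdot\,E)}\le3\eps+t^{1/2}\norm y<4\eps\ .
\]
So, for every such $D$, we have $\norm{\rho(E\,\cdot\,E)}\le8\eps t$ with probability at least $1/2$.\smallskip

\emph{Third step: the cut hardly moves the state.} For $g\in N\vt Q$ we have
\[
t^{-1}\langle E\zeta,gE\zeta\rangle-\langle\zeta,g\zeta\rangle=\langle\zeta,gZ\zeta\rangle\ .
\]
Let $D\to\infty$. For fixed $g$, the right hand side tends to $0$ in probability, by Lemma \ref{random}$(ii)$
applied to the projection onto $\C g^*\zeta$. Now write $\zeta=\sum_i\xi_i\otimes\eta_i$, a finite sum with
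$\norm{\eta_i}=1$, and let $F_i$ be the projection onto $\C\eta_i$. Then
\[
\sup_{g\in N,\ \norm g\le1}|\langle\zeta,(g\otimes1)Z\zeta\rangle|\le\sum_i\norm{\xi_i}\,\norm{(1\otimes F_i)Z\zeta}\ ,
\]
which also tends to $0$ in probability. The same holds for $Q$. Hence, with probability tending to $1$, we have
$\norm{E\zeta}^2\ge t/2$ and $\omega_{\zeta'}\in\mathcal U$.\smallskip

For large $D$ we can therefore choose $E$ with the properties of both the second and the third step. Any
$\theta$ with $0\le\theta\le\omega_{\zeta'}$ has the form $\langle\zeta',\cdot\,c\,\zeta'\rangle$, where
$c\in\fA'=\cM$ and $0\le c\le1$. So
\[
|\theta(x_0)|=\frac{|\rho(EcE)|}{\norm{E\zeta}^2}\le16\eps\ .
\]
This applies in particular to $\theta=\omega_{\zeta'}$. Since
$\theta(x)-\theta(1)\omega_{\zeta'}(x)=\theta(x_0)-\theta(1)\omega_{\zeta'}(x_0)$, we conclude that
$\delta_x(\omega_{\zeta'})\le32\eps$.
\end{proof}

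The sets $\{\delta_x<1/k\}$ are thus open and dense. By Baire's theorem, the pure states form a dense
$G_\delta$ subset $X_0$ of $X$. This proves that irreducible bimodules exist, and it remains to count them.

The algebra $\fA''=N\vt Q$ is a continuous factor. So its normal states, restricted to $\fA$, are disjoint from
all pure states of $\fA$. In particular $X$ contains two disjoint dense sets, and has no isolated points. Let
$(g_k)$ be a dense sequence in $\fA$, and put
\[
C_k\doteq\{(\omega,\omega')\in X\times X:\norm{\omega(g_k^*\,\cdot\,g_k)-\omega'}\le1/2\}\ .
\]
Each $C_k$ is closed, because the norm is weak$^*$ lower semicontinuous. Each has empty interior, because the
pairs $(\omega_\zeta,\omega')$ with $\omega'\in X_0$ are dense, and for them the norm is at least $1$, by
disjointness. Two pure states with equivalent GNS representations form a pair in some $C_k$.

Mycielski's theorem \cite[Theorem 19.1]{Ke} states that, for a non-empty Polish space $X$ without isolated points
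and a comeagre subset of $X\times X$, there is a Cantor set in $X$ all of whose pairs of distinct points lie in
that subset. Apply it to $(X_0\times X_0)\setminus\cup_kC_k$. We obtain $2^{\aleph_0}$ inequivalent irreducible
bimodules. There cannot be more, since a separable bimodule is determined by the operators representing countable
dense subsets of $N_0$ and $Q_0$. This completes the proof of Theorem \ref{bim}.\qed

\section{Proof of Lemma \ref{state}}
\label{Y}

Pure quasi-free Hadamard states exist on $M$ by the deformation argument of \cite{FNW}, in which both the metric
and the mass term are deformed in the past to those of a massive field on an ultrastatic spacetime. Let
$\iota_0:\cS\to\fh$ be the embedding associated with one of them. We modify it so that the constant solution
acquires a finite norm.

On a spacelike Cauchy surface $\Sigma$, choose a locally finite partition of unity by non-negative functions
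$\chi_k\in C_c^\infty(\Sigma)$, each equal to $1$ on some non-empty open set. Choose
$\gamma_k\in C_c^\infty(\Sigma)$, of integral $1$, supported in that set. Let $h_k$ and $g_k$ be the solutions
with Cauchy data $(\chi_k,0)$ and $(0,\gamma_k)$. Then
\[
\vs(h_j,g_k)=\delta_{jk}\ ,\qquad\vs(h_j,h_k)=\vs(g_j,g_k)=0\ ,\qquad q=\sum_k\vs(h_k,\cdot)\ .
\]
Choose $\eps_k>0$ with $\eps_k\norm{\iota_0h_k}\le2^{-k}$, and define
\[
Tv\doteq v+\sum_k\big((\eps_k-1)\,\vs(v,g_k)\,h_k+(\eps_k^{-1}-1)\,\vs(h_k,v)\,g_k\big)\ .
\]
The sum is finite for each $v\in\cS$. The map $T$ multiplies $h_k$ by $\eps_k$ and $g_k$ by $\eps_k^{-1}$, and it
fixes their joint symplectic complement. So it is a symplectic automorphism of $\cS$, and
$\iota\doteq\iota_0T$ defines a pure quasi-free state. The series $h\doteq\sum_k\iota h_k$ converges, and
$\mathrm{Im}\langle h,\iota v\rangle=q(v)$. This proves $(i)$.

The new state is Hadamard. To see this, let $\Delta$ be the causal propagator. For test functions $f$ supported in
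a fixed compact set, only finitely many terms occur in $T\Delta f$. Their coefficients are integrals of $f$ against
smooth functions. For $w\in\cS$, the distribution $f\mapsto\langle\iota_0w,\iota_0\Delta f\rangle$ is smooth as
well, because the wave front set of a Hadamard two-point function contains no covector with a vanishing component
\cite{Ra}. The two-point functions of the two states therefore differ by a smooth kernel.

For a pure quasi-free Hadamard state, Verch proved that $\fh$ is separable, that the split property holds for
relatively compact diamonds, and that Haag duality holds for regular diamonds, which include ours
\cite[Theorem 3.6]{Ve}. This gives $(iii)$. By \cite{Ar}, it also shows that the symplectic complement of
$\cS(o^\perp)$ is the closure of $\cS(o)$.

The punctured form $(ii)$ is due to Ruzzi \cite{Ruz2}, and can be seen as follows. By \cite{BS}, there is a
spacelike Cauchy surface containing $x$ and the closure of the base of $o$. On Cauchy data supported in a fixed
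compact set, the norm of $\fh$ is equivalent to that of $H^{1/2}\oplus H^{-1/2}$ \cite[Section 3]{Ve}. In three
dimensions, cutting off smooth data in a ball around $x$ changes them by an amount which tends to zero with the
radius, even in $H^1\oplus L^2$. Hence $\cS(o^\perp\cap x^\perp)$ is dense in $\cS(o^\perp)$, and $(ii)$ follows.\qed

\end{document}
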